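# Input/Output Logics Rule by Rule: A Complexity Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Input/Output (I/O) logic is fixed by a choice of rules for deriving conditional norms. Ciabattoni and Rozplokhas gave sequent calculi for eight such choices and proved that entailment is co-NP-complete for them. We determine the complexity for all 256 subsets of the standard rules: entailment is co-NP-complete for 224, PSPACE-complete for 24, and EXPTIME-complete for 8. All logics with strengthening of the input belong to the first group, and we give them uniform sequent calculi, which extend to aggregative cumulative transitivity. We also show that basic output with plain transitivity is EXPTIME-complete, although it lies between two co-NP-complete logics.

## 1 Introduction

I/O logic (Makinson and van der Torre 2000) represents a conditional norm as a pair $(A,X)$ of boolean formulae, read "given $A$, it ought to be that $X$". Bochman (2004) reads the same pairs causally. A logic is obtained by selecting some of the rules (TOP), (BOT), (ID), (SI), (WO), (AND), (OR) and (CT). Its entailment problem asks whether a pair is derivable from a finite set of pairs.

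Work on this problem has concentrated on the original logics $\mathrm{OUT}_1$–$\mathrm{OUT}_4$ and their close variants. Sun and Robaldo (2017) proved co-NP-completeness for $\mathrm{OUT}_1$, $\mathrm{OUT}_2$ and $\mathrm{OUT}_4$. Lellmann (2021) gave sequent calculi for several logics without (OR). The closest work to ours is Ciabattoni and Rozplokhas (2023), which provides sequent calculi and proves co-NP-completeness for all four logics and their causal versions. Steen (2025; 2026) developed and verified SAT-based procedures for the four logics, also with throughput and constraints.

Other selections of rules are of interest too. Stolpe (2008) and Parent and van der Torre (2014) reject (WO), and the latter replace (CT) by an aggregative variant. Dropping (SI), and replacing (CT) by plain transitivity, are among the variations mentioned by Makinson and van der Torre (2000). It is natural to ask whether co-NP-completeness holds for every selection of rules. We show that it does not, unless NP = EXPTIME, and we identify all the exceptions.

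- We classify the entailment problem for **every** set $R$ of the eight rules (Table 1 and Theorem 2).
- We give proof-search-oriented sequent calculi for all logics with (SI), including the aggregative ones (Theorems 1 and 3).
- We classify the extensions of $\mathrm{OUT}_1$ when plain transitivity is also available. Two of them are EXPTIME-complete (Theorem 4).

Some co-NP cases beyond the eight, such as the throughput logics, follow readily from known semantics. To our knowledge, the classification and the PSPACE and EXPTIME lower bounds are new.

| Condition on $R$ | Complete for | Rule sets |
|---|---|---|
| (SI) present or (OR) absent | co-NP | 192 |
| *In all rows below, (OR) is present and (SI) is absent* | | |
| (WO) present; (CT) absent or (ID) present | co-NP | 24 |
| (WO) and (CT) present; (ID) absent | PSPACE | 8 |
| (WO) absent; neither of (AND), (CT) | co-NP | 8 |
| (WO) absent; exactly one of (AND), (CT) | PSPACE | 16 |
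| (WO) absent; both (AND) and (CT) | EXPTIME | 8 |

*Table 1: Complexity of entailment. (TOP) and (BOT) have no influence.*

## 2 Preliminaries

We write $\le$ for classical entailment, $=$ for equivalence, and $<$ for strict entailment. The rules are as follows.

- **(TOP)**, **(BOT)**, **(ID)**: the axioms $(\top,\top)$, $(\bot,\bot)$ and $(A,A)$, respectively.
- **(SI)**: from $(A,X)$ infer $(B,X)$ if $B\le A$.
- **(WO)**: from $(A,X)$ infer $(A,Y)$ if $X\le Y$.
- **(AND)**: from $(A,X)$ and $(A,Y)$ infer $(A,X\wedge Y)$.
- **(OR)**: from $(A,X)$ and $(B,X)$ infer $(A\vee B,X)$.
- **(CT)**: from $(A,X)$ and $(A\wedge X,Y)$ infer $(A,Y)$.

$\mathrm{OUT}_1$ consists of (TOP), (SI), (WO) and (AND). Adding (OR), (CT), or both gives $\mathrm{OUT}_2$, $\mathrm{OUT}_3$ and $\mathrm{OUT}_4$. The causal version $\mathrm{OUT}_k^\bot$ also has (BOT).

**Definition 1.** Let $R$ be a set of rules and $G=\{(A_1,X_1),\dots,(A_n,X_n)\}$. We write $G\vdash_R(B,Y)$ if $(B,Y)$ lies in the closure of $G$ under $R$ and replacement of equivalent formulae. We call $(B,Y)$ the *goal*.

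Replacement of equivalents is the usual convention when (SI) or (WO) is missing. Variables that occur neither in $G$ nor in the goal can be replaced by $\top$ throughout a derivation. We therefore identify a formula with its set of *worlds*, that is, of satisfying valuations of the remaining variables. We write $\neg v$ for the set of all worlds other than $v$.

We use four observations.

- **(O1)** The axioms (TOP) and (BOT) can be moved into $G$. We do so in Sections 3, 4 and 6.1.
- **(O2)** Every rule preserves the property $A\le X$ of pairs $(A,X)$. So $(\top,\top)\vdash_R(\top,Y)$ iff $Y$ is valid, and entailment is always co-NP-hard.
- **(O3)** The *duality* $(A,X)\mapsto(\neg X,\neg A)$ exchanges (SI) with (WO) and (AND) with (OR), and fixes (ID).
- **(O4)** In every rule other than (SI), the inputs of the premises entail the input of the conclusion.

For a set $\Delta$ of formulae, let $\langle\Delta\rangle$ be its closure under conjunction if (AND) is in $R$, and under weakening if (WO) is in $R$. Thus $Y\in\langle\Delta\rangle$ iff there is a nonempty finite $\Delta'\subseteq\Delta$ such that:

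- $\bigwedge\Delta'\le Y$;
- $\Delta'$ is a singleton if (AND) is absent;
- $Y\le X$ for all $X\in\Delta'$ if (WO) is absent.

Part (b) of the next lemma is a form of the closure of co-NP under positive reductions (Selman 1982).

**Lemma 1.** (a) For finite $\Delta$, the test $Y\in\langle\Delta\rangle$ is in co-NP.

(b) Let $P(S,e)$ and $Q(S)$ be co-NP tests that are monotone in $S$, where $S$ ranges over the subsets of a set of polynomial size. Let $S^*$ be the least set containing every $e$ with $P(S^*,e)$. Then $Q(S^*)$ is in co-NP.

*Proof.* (a) Without (AND), the test is a positive combination of polynomially many entailments. With (AND), let $\Delta_Y=\Delta$ if (WO) is present, and $\Delta_Y=\{X\in\Delta: Y\le X\}$ otherwise. Then $Y\notin\langle\Delta\rangle$ iff some $\Delta''$ with $\Delta_Y\subseteq\Delta''\subseteq\Delta$ is empty or does not entail $Y$. This is an NP condition.

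(b) $Q(S^*)$ fails iff there is an $S$ such that $Q(S)$ fails and $P(S,e)$ fails for all $e\notin S$. ∎

## 3 Sequent Calculi for I/O Logics with (SI)

In this section (SI) is in $R$. We follow the design of Ciabattoni and Rozplokhas (2023), in which pairs are eliminated one at a time and classical premises are left to the calculus LK. Their elimination rules absorb a detached output into the goal output, which relies on (WO) and (AND). We store detached outputs separately instead.

Sequents have the form $G;\Delta\vdash(B,Y)$, where $\Delta$ is a finite set of formulae. Put $B^X=B\wedge X$ if (CT) is present, and $B^X=B$ otherwise. The calculus $\mathcal{SC}_R$ extends LK with

$$
\frac{B\Rightarrow A\qquad G;\Delta,X\vdash(B^X,Y)}{(A,X),G;\Delta\vdash(B,Y)}\ (\mathrm E)
\qquad
\frac{\Delta'\Rightarrow Y\qquad \{Y\Rightarrow X\}_{X\in\Delta'}}{G;\Delta\vdash(B,Y)}\ (\mathrm{OUT})
$$

and, if (OR) is present,

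$$
\frac{G;\Delta\vdash(B\wedge C,Y)\qquad G;\Delta\vdash(B\wedge\neg C,Y)}{G;\Delta\vdash(B,Y)}\ (\mathrm S).
$$

In (OUT), $\Delta'$ is a nonempty subset of $\Delta$, or of $\Delta\cup\{B\vee Y\}$ if (ID) is present. It must be a singleton if (AND) is absent. The premises $Y\Rightarrow X$ are omitted if (WO) is present. In (S), the formula $C$ is $Y$ or a component of a pair in $G$.

**Lemma 2.** If $G;\Delta\vdash(B,Y)$ is derivable in $\mathcal{SC}_R$, then $G\cup\{(B,X):X\in\Delta\}\vdash_R(B,Y)$.

*Proof.* We use induction on the derivation. For (E), rule (SI) gives $(B,X)$, and also $(B^X,X')$ for all $X'\in\Delta\cup\{X\}$. The induction hypothesis gives $(B^X,Y)$. This is either the goal, or yields it by (CT) with $(B,X)$. For (S), use (SI) and (OR). For (OUT), use (AND) and (WO) where present, noting that (ID) and (SI) give $(B,B\vee Y)$. ∎

Completeness rests on iterated detachment, as in the operational semantics of Makinson and van der Torre (2000). Let $\Delta(A)$ be the least set such that $A^*\le A_i$ implies $X_i\in\Delta(A)$. Here $A^*=A\wedge\bigwedge\Delta(A)$ if (CT) is present, and $A^*=A$ otherwise.

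**Lemma 3 (Characterization without (OR)).** If (OR) is absent, the following are equivalent:

1. $G\vdash_R(B,Y)$.
2. $Y\in\langle\Delta(B)\rangle$, or (ID) is present and $Y\in\langle\Delta(B)\cup\{B^*\vee Y\}\rangle$.
3. $G;\emptyset\vdash(B,Y)$ is derivable in $\mathcal{SC}_R$.

*Proof.* Lemma 2 gives 3 ⇒ 1. For 2 ⇒ 3, apply (E) bottom up as long as its LK premise holds for some pair. This leads to a sequent $G';\Delta(B)\vdash(B^*,Y)$, to which (OUT) applies.

For 1 ⇒ 2, let $O(A)=\langle\Delta(A)\cup\{C:A^*\le C\}\rangle$, omitting the second set if (ID) is absent. We show that $X\in O(A)$ for every derivable $(A,X)$. This is immediate for $G$, (ID), (AND) and (WO).

If $A'\le A$, then $\Delta(A)\subseteq\Delta(A')$ and $A'^*\le A^*$. This settles (SI). For (CT), $X\in O(A)$ implies $A^*\le A\wedge X\le A$. Hence $\Delta(A\wedge X)=\Delta(A)$ and $(A\wedge X)^*=A^*$, so $O(A\wedge X)=O(A)$.

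Finally, in a witness for $Y\in O(B)$, all formulae $C\ge B^*$ that are used can be replaced by the single formula $B^*\vee Y$. ∎

A *cell* is a conjunction of $Y,A_1,X_1,\dots,A_n,X_n$, each taken either negated or unnegated.

**Lemma 4 (Characterization with (OR)).** Let (OR) be present, and let $R^-$ be $R$ without (OR). Then $G\vdash_R(B,Y)$ iff $G\vdash_{R^-}(B\wedge C,Y)$ for every cell $C$.

*Proof.* (⇐) Apply (OR).

(⇒) Call $(A,X)$ *local* if $G\vdash_{R^-}(A',X)$ for every $A'\le A$ with at most one world. By (SI), the pairs in $G$ and the axioms are local. Locality is clearly preserved by (SI), (WO) and (AND). It is preserved by (CT) because $A'\wedge X$ has at most one world, and by (OR) because $A'$ entails one of the two disjuncts. So $(B,Y)$ is local.

This proves the claim if $B\wedge C=\bot$. Otherwise, take a world $w$ of $B\wedge C$. Condition 2 of Lemma 3 depends on an input $D$ only through tests $D\wedge\bigwedge\Delta'\le A_i$ and $D\wedge\bigwedge\Delta'\le Y$, with $\Delta'\subseteq\{X_1,\dots,X_n\}$. These have the same results for all satisfiable $D\le C$. The condition holds for $\{w\}$, so it holds for $B\wedge C$. ∎

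**Theorem 1 (Soundness and completeness of $\mathcal{SC}_R$).** Let (SI) be in $R$. Then $G\vdash_R(B,Y)$ iff $G;\emptyset\vdash(B,Y)$ is derivable in $\mathcal{SC}_R$. The entailment problem is in co-NP.

*Proof.* *(Soundness)* This is Lemma 2.

*(Completeness)* If (OR) is present, first apply (S) once to each of the $2n+1$ formulae and use Lemma 4. Then use Lemma 3.

*(Complexity)* Condition 2 of Lemma 3 is in co-NP by Lemma 1. Universal quantification over cells preserves this. ∎

## 4 I/O Logics without (SI)

In this section (SI) is not in $R$. For sets of indices $I$ and $J$, we write $A_I=\bigvee_{i\in I}A_i$ and $X^J=\bigwedge_{j\in J}X_j$. We also put $I(A)=\{i:A_i\le A\}$ and $J(X)=\{j:X\le X_j\}$.

### 4.1 Logics in co-NP

**Lemma 5.** If (OR) is absent, entailment is in co-NP.

*Proof.* Put $A_0=B$. Let $\Delta_0,\dots,\Delta_n$ be the least sets satisfying the following conditions.

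- (a) $X_i\in\Delta_i$ for $i\ge1$. If (ID) is present, $A_i\in\Delta_i$ for $i\ge0$.
- (b) $\Delta_k\subseteq\Delta_i$ if $A_k=A_i$, or if (CT) is present and $A_k=A_i\wedge X$ for some $X\in\langle\Delta_i\rangle$.
- (c) If (ID) and (CT) are present and $X_j\in\Delta_i$, then $A_i\wedge X_j\in\Delta_i$.

We claim that $G\vdash_R(B,Y)$ iff $Y\in\langle\Delta_0\rangle$.

By induction, $(A_i,X)$ is derivable for each $X\in\Delta_i$. For (c), use (CT) with the identity pair on $A_i\wedge X_j$. This gives one direction.

For the other, put $\Delta[A]=\Delta_i$ if $A=A_i$. For any other $A$, put $\Delta[A]=\{A\}$ if (ID) is present, and $\Delta[A]=\emptyset$ otherwise. We show that $X\in\langle\Delta[A]\rangle$ for every derivable $(A,X)$. The only rule that needs an argument is (CT), with premises $(A,X)$ and $(A\wedge X,Y')$.

- If $A$ is no $A_i$, then $A\le X$, and the conclusion equals the second premise.
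- If $A=A_i$ and $A\wedge X=A_k$, use (b).
- Otherwise $A=A_i$, (ID) is present, and $Y'\in\langle\{A_i\wedge X\}\rangle$. Every member of $\Delta_i$ is some $X_j$ or entails $A_i$. By (c), both $\Delta_i$ and $\langle\Delta_i\rangle$ are therefore closed under conjunction with $A_i$. So $Y'\in\langle\Delta_i\rangle$.

The sets $\Delta_i$ draw on polynomially many formulae. The last test in (b) is equivalent to "$A_k\le A_i$ and $A_k\in\langle\{A_i\wedge X:X\in\Delta_i\}\rangle$". Hence Lemma 1 applies. ∎

**Lemma 6.** Let (OR) be present. Entailment is in co-NP if

1. (CT) is absent, and (WO) is present or (AND) is absent; or
2. (WO) and (ID) are present.

*Proof.* In case 1 the dual logic has (SI) or lacks (OR). Apply Theorem 1 or Lemma 5.

In case 2 we may assume that (CT) is present. If (AND) is present too, then (CT) is redundant, by a well-known argument. From $(A\wedge X,Y)$, rules (ID), (WO) and (OR) give $(A,Y\vee\neg X)$. Then (AND) with $(A,X)$, followed by (WO), gives $(A,Y)$. So case 1 applies.

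Suppose that (AND) is absent. Call $C$ *closed for* $A$ if $A_i\le A$ and $A_i\wedge X_i\le C$ always imply $A_i\le C$. Let $C^*$ be the least formula that is closed for $B$ and entailed by $B\wedge Y$. It arises from $B\wedge Y$ by successively adding disjuncts $A_i\le B$, so the test $B\le C^*$ is in co-NP by Lemma 1. We show that this test is equivalent to $G\vdash_R(B,Y)$.

The pair $(B\wedge Y,Y)$ is derivable. Suppose $(C,Y)$ is derivable and $A_i\wedge X_i\le C$. Then (ID), (CT) and (WO) give $(A_i,C)$. Rule (OR) with $(C,C)$ gives $(C\vee A_i,C)$, and (CT) gives $(C\vee A_i,Y)$. Thus $(C^*,Y)$ is derivable, and it is the goal if $B\le C^*$.

Conversely, every derivable $(A,X)$ has the following property: if $C$ is closed for $A$ and $A\wedge X\le C$, then $A\le C$. This is clear for $G$, (ID) and (WO). For (OR) and (CT), note that $C$ is also closed for every $A'\le A$. In the case of (CT), the second premise gives $A\wedge X\le C$, and then the first gives $A\le C$. ∎

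### 4.2 Logics in PSPACE and EXPTIME

Now (OR) is present. We discard rule instances whose conclusion equals a premise. Consequently, both premises of (OR) and the second premise of (CT) have inputs strictly stronger than the input of the conclusion.

**Lemma 7.** Consider rules with at most two premises, acting on objects with names of polynomial length. Each object has a natural number of polynomial magnitude as its *rank*. Suppose that ranks, axioms and rule instances can be determined in polynomial space. Suppose also that in each instance no premise has greater rank than the conclusion, and at most one has equal rank. Then derivability is in PSPACE.

*Proof.* Given a test for objects of rank below $r$, derivability at rank $r$ is a reachability problem in a graph of exponential size. Solve it by Savitch's (1970) algorithm, making recursive calls for lower ranks. The recursion has polynomial depth. ∎

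**Lemma 8.** If (WO) and (CT) are present and (ID) is absent, entailment is in PSPACE.

*Proof.* Every derivable pair has an input $A_I$ with $I\ne\emptyset$, and we consider only such inputs. For them, $A'<A$ implies $|I(A')|<|I(A)|$.

*Without (AND).* Consider the following rules, on pairs whose outputs are disjunctions of the $X_j$.

- From $(A,X)$ and $(A',X')$ infer $(A\vee A',X\vee X')$, if $A<A\vee A'$ and $A'<A\vee A'$.
- From $(A,X)$ and $(A',X')$ infer $(A,X')$, if $A\wedge X\le A'<A$.

Both are derivable. For the second, weaken $X$ to $X\vee A'$ and use (CT). By induction on derivations, every derivable $(A,X)$ is a weakening of a pair $(A,X_0)$ obtained from $G$ by these two rules. Lemma 7 applies with rank $|I(A)|$.

*With (AND).* For a world $v$, let $\mathcal F(A,v)$ consist of the inputs $A'<A$ with $(A',\neg v)$ derivable. Add $A$ itself to $\mathcal F(A,v)$ if $A=A_i$ and $v\notin X_i$ for some $i$. Put $M(A,v)=\bigvee\mathcal F(A,v)$. Let $D(A)$ be the least set of worlds such that

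$$
\mathcal F(A,v)\neq\emptyset\ \text{ and }\ A\wedge\neg M(A,v)\subseteq D(A)\quad\text{imply}\quad v\in D(A).
$$

We claim that $(A,X)$ is derivable iff $\neg X\subseteq D(A)$.

(⇐) Rules (WO) and (OR) give $(A,\top)$. By (AND), it suffices to derive $(A,\neg v)$ for $v\in D(A)$. We use induction on the construction of $D(A)$, writing $M=M(A,v)$. Rules (WO) and (OR) give $(M,\neg v)$. The induction hypothesis and (AND) give $(A,\neg A\vee M)$. Now apply (CT).

(⇒) We use induction on derivations. The cases of $G$, (WO) and (AND) are immediate. Let $v$ lie outside the output of the conclusion. For (OR), the inputs of both premises belong to $\mathcal F(A,v)$, so $M(A,v)=A$. For (CT) with first premise $(A,X)$, we have $A\wedge X\in\mathcal F(A,v)$. Hence $A\wedge\neg M(A,v)\subseteq\neg X\subseteq D(A)$.

Draw an edge from each $v$ to every world of $A\wedge\neg M(A,v)$. Then $v\notin D(A)$ iff $v$ reaches a cycle or a world $w$ with $\mathcal F(A,w)=\emptyset$. Savitch's algorithm decides this, with recursive calls for the inputs $A'<A$. The recursion has depth at most $n$. ∎

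Without (WO), identity pairs can create many new inputs and outputs. The next lemma controls them. Put $A^\circ=A_{I(A)}$ and $X^\bullet=X^{J(X)}$. Both operations are monotone, and $A^\circ\le A$ and $X\le X^\bullet$.

**Lemma 9.** If (WO) is absent, every derivable $(A,X)$ satisfies:

- (a) $A\le X\vee A^\circ$;
- (b) $A\wedge X^\bullet\le X$;
- (c) $X\le A$, or both $A=A^\circ$ and $X=X^\bullet$.

*Proof.* The claims hold for $G$ and (ID). Rule (OR) preserves (a) and (b) by monotonicity. It preserves (c) because, if $X$ does not entail the input of the conclusion, it entails the input of neither premise. Rule (AND) is dual.

For (CT), let the premises be $(A,X)$ and $(A',Z)$, with $A'=A\wedge X$. Then $A\le A'\vee A^\circ\le Z\vee A^\circ$, which is (a). If $Z\not\le A'$, then $Z=Z^\bullet$ and $A'=A'^\circ$. It follows that $A=A^\circ$, so (b) and (c) hold. If $Z\le A'$, then (c) holds. Moreover $A\wedge Z^\bullet\le A\wedge X^\bullet\le X$, so $A\wedge Z^\bullet\le A'\wedge Z^\bullet\le Z$. ∎

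**Lemma 10.** If (WO) is absent, entailment is in EXPTIME. If (AND) or (CT) is absent as well, it is in PSPACE.

*Proof.* By (b) and (c) of Lemma 9, the output of a derivable pair $(A,X)$ is $X^\bullet$ or $A\wedge X^\bullet$.

Consider a step in a derivation from a conclusion with input $A$ up to a premise with input $A'$. We claim that

$$A'=(A\wedge C)\vee A_{I(A')},\qquad\text{where $C$ is $\bot$ or some $X^J$.}$$

If $A'=A$, take $J=\emptyset$. For the second premise of (CT), we have $A'=A\wedge X=A\wedge X^\bullet$. For a premise $(A',X)$ of (OR), either $A'=A'^\circ$ or $X\le A'$. In the latter case $A'=X\vee A'^\circ$ and $X=A\wedge X^\bullet$. This proves the claim.

By (O4), the sets $I(A')$ can only shrink as we go up a branch. Consecutive steps with the same set $I$ merge, since

$$\big(((A\wedge C)\vee A_I)\wedge C'\big)\vee A_I=(A\wedge C\wedge C')\vee A_I .$$

So every input in a derivation of the goal arises from $B$ in at most $n+1$ steps. Every pair in it thus has a name of $O(n^2)$ bits. Saturating the set of named pairs takes exponential time.

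For the space bounds we define ranks that meet the condition of Lemma 7 on all instances with derivable premises. Instances violating the condition can then be discarded. We need the following fact:

(†) If a premise $(A',X)$ of (OR), with conclusion $(A,X)$, has $I(A')=I(A)$, then $X\not\le A'$ and $A'=A^\circ$.

Indeed, $X\le A'$ would give $A\le X\vee A^\circ\le A'$, whereas $A'<A$. The equality then follows from (c).

If (AND) is absent, use the rank $|I(A)|$. By (†), at most one premise of (OR) has the rank of the conclusion. In (CT), some world lies in $A\wedge\neg X$, and by (a) it lies in some $A_i\le A$. This $A_i$ does not entail $A\wedge X$, so the second premise has lower rank.

If (CT) is absent, use the rank $|I(A)|+|J(X)|+\varepsilon$, where $\varepsilon=1$ if $X\le A$ and $\varepsilon=0$ otherwise. No summand decreases from a premise to the conclusion. If a premise of (OR) had the rank of the conclusion, then (†) would give $X\not\le A'$, hence $X\not\le A$, and hence $A=A^\circ=A'$. This is impossible. Rule (AND) is dual. ∎

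## 5 Lower Bounds and the Trichotomy

Again (SI) is absent. Each reduction in this section uses a set $U$ of polynomially many *points*. We identify the points with distinct valuations of $\lceil\log_2(|U|+1)\rceil$ variables. The remaining valuations, of which there is at least one, are called *idle*. Every set of worlds is then described by a formula of polynomial size.

All our goals have inputs contained in $U$. By (O4), only pairs with such inputs matter, so (TOP) is never used. For $A,Z\subseteq U$, we abbreviate $(A,\neg Z)$ by $[A,Z]$.

### 5.1 PSPACE-Hardness

We reduce from the truth of a quantified formula $\Phi=Q_mx_m\cdots Q_1x_1\,\varphi$, where $\varphi$ is a disjunction of nonempty *terms* (sets of literals, read conjunctively). This problem is PSPACE-complete (Stockmeyer and Meyer 1973). We may assume that $m\ge3$, that $Q_m=Q_{m-1}=\forall$, and that $x_m$ and $x_{m-1}$ do not occur in $\varphi$.

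The points include the set $L$ of all literals and a *token* $c_\ell$ for each $\ell\in L$. The literals $x_k,\neg x_k$ and their tokens have *level* $k$. Let $C_k$ be the set of tokens of level at most $k$, and let $\bar\ell$ be the complement of $\ell$.

Define predicates $V_k$ on sets of points as follows. $V_0(S)$ holds if $S$ includes a term. $V_k(S)$ holds if $V_{k-1}(S\setminus\{\bar\ell\})$ holds for some literal $\ell$ of level $k$ (when $Q_k=\exists$), or for both (when $Q_k=\forall$). We call these one or two literals the *witnesses*. The predicates are monotone and depend only on $S\cap L$. Moreover, $\Phi$ is true iff $V_m(L)$, iff $V_{m-1}(L\setminus\{\neg x_m\})$.

Let $\mathcal P_{-1}=\{\emptyset\}$, and let $\mathcal P_0$ be the set of terms. For $k\ge1$, let

$$
\mathcal P_k=\{\{c_{x_k}\},\{c_{\neg x_k}\}\}\ \text{ if }Q_k=\exists,\qquad \mathcal P_k=\{\{c_{x_k},c_{\neg x_k}\}\}\ \text{ if }Q_k=\forall .
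$$

A set $A$ is *$k$-full* if it includes a member of $\mathcal P_k$. It is *$k$-correct* if $V_{k-1}(A\setminus\{\bar\ell\})$ holds for every token $c_\ell\in A$ of level $k$; this is vacuous for $k=0$. The definitions give:

(∗) Unions of $k$-correct sets are $k$-correct. If $A$ is $k$-full and $k$-correct, then $V_k(A)$ holds.

**Lemma 11.** If (AND) and (OR) are present, and (SI), (WO) and (CT) are absent, entailment is PSPACE-hard.

*Proof.* Add points $z_0,\dots,z_m$, and $e_\ell$ for $\ell\in L$. Put $Z_k=\{z_0,\dots,z_k\}\cup\{e_\ell:\ell\in L\}$.

For $\ell$ of level $k$, let $U_\ell=(L\setminus\{\bar\ell\})\cup C_{k-1}\cup\{c_\ell\}$. Let $\mathcal E_\ell$ be the family of $(k-1)$-full subsets of $U_\ell$ that contain $c_\ell$. It is closed under union. The set $G$ consists of:

- $[\{a\},Z_0]$ for each $a\in L$;
- $[\{c_\ell\},Z_{k-1}]$ for each $k$ and each $\ell$ of level $k$;
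- the padding pair $[L\cup C_{m-1},Z_m]$;
- $[P\cup\{c_\ell,a\},\{z_k,e_\ell\}]$ for each $k$, each $\ell$ of level $k$, each $P\in\mathcal P_{k-1}$ with $P\subseteq U_\ell$, and each $a\in U_\ell$.

By (OR), $[A,\{z_k,e_\ell\}]$ is derivable for all $A\in\mathcal E_\ell$. We show that $\Phi$ is true iff the goal $[L\cup C_m,Z_m]$ is derivable.

(⇒) We prove by induction that if $S\subseteq L$ and $V_k(S)$, then $[A,Z_k]$ is derivable for some $k$-full $A\subseteq S\cup C_k$. For $k=0$, take a term contained in $S$.

For $k\ge1$ and each witness $\ell$, apply the induction hypothesis to $S\setminus\{\bar\ell\}$, obtaining a set $A'$. Rule (OR) gives $[A'\cup\{c_\ell\},Z_{k-1}]$. Since $A'\cup\{c_\ell\}\in\mathcal E_\ell$, rule (AND) gives $[A'\cup\{c_\ell\},Z_k]$. Combine the witnesses by (OR). At $k=m$, one more (OR) with the padding pair gives the goal.

(⇐) In a derivation of the goal, all inputs lie in $U$ and all outputs contain the idle worlds. So (TOP), (BOT) and (ID) are not used. We show that every pair $[A,Z]$ in the derivation has one of two kinds:

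1. $Z$ is the union of the sets $\{z_{\mathrm{level}(\ell)},e_\ell\}$ for $\ell$ in a nonempty set $\Lambda$, and $A\in\mathcal E_\ell$ for all $\ell\in\Lambda$.
2. $Z=Z_k$, and $A$ is $k$-correct and contains no token of level above $k+1$.

This holds for $G$. The set $Z$ determines the kind, and also $\Lambda$ or $k$, so (OR) preserves the claim. So does (AND) on two premises of the same kind.

Consider (AND) on $[A,Z_k]$ and a pair of kind 1. Since $c_\ell\in A$ for $\ell\in\Lambda$, all these literals have level at most $k+1$. If none has level $k+1$, the conclusion is $[A,Z_k]$. Otherwise it is $[A,Z_{k+1}]$, and $A\in\mathcal E_\ell$ for some $\ell$ of level $k+1$. Then $c_\ell$ is the only token of that level in $A$, the set $A$ is $k$-full, and $\bar\ell\notin A$. By (∗), $A$ is $(k+1)$-correct.

Thus $L\cup C_m$ is $m$-correct. It is also $m$-full, so $\Phi$ is true. ∎

**Lemma 12.** Let (OR) and (CT) be present and (SI) absent. If (ID) is absent, or both (AND) and (WO) are absent, entailment is PSPACE-hard.

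*Proof.* Add one point $d$. For $\ell$ of level $k$, now put $U_\ell=(L\setminus\{\bar\ell\})\cup C_{k-2}\cup\{c_\ell,d\}$. The set $G$ consists of the pairs

$$[P\cup\{d,a\},\{c_\ell\}]\qquad(\ell\text{ of level }k,\quad P\in\mathcal P_{k-2},\quad P\cup\{a\}\subseteq U_\ell).$$

By (OR) we obtain:

(‡) $[A,\{c_\ell\}]$ is derivable for every $(k-2)$-full $A$ with $d\in A\subseteq U_\ell$.

The goal is $[B,\{c_{x_m}\}]$, where $B=(L\setminus\{\neg x_m\})\cup C_{m-1}\cup\{d\}$. We show that $\Phi$ is true iff the goal is derivable.

(⇒) We prove the following for $0\le k<m$. If $S\subseteq L$ and $V_k(S)$, then there is a set $A$ with $d\in A\subseteq S\cup C_k\cup\{d\}$ such that:

- $A$ is $j$-full for all $j\le k$;
- $[A,\{c_\ell\}]$ is derivable for each $\ell$ of level $k+1$ with $\bar\ell\notin S$.

For $k=0$, take a term contained in $S$, together with $d$, and use (‡).

For $k\ge1$ and each witness $\ell'$, the induction hypothesis for $S\setminus\{\bar{\ell'}\}$ gives a set $A'$ with $[A',\{c_{\ell'}\}]$ derivable. Choose $P\in\mathcal P_{k-2}$ with $P\subseteq A'$. Rule (OR) with $[P\cup\{d,c_{\ell'}\},\{c_{\ell'}\}]\in G$ gives $[A'\cup\{c_{\ell'}\},\{c_{\ell'}\}]$. For each $\ell$ as above, (‡) gives $[A',\{c_\ell\}]$. Hence (CT) gives $[A'\cup\{c_{\ell'}\},\{c_\ell\}]$. Combine the witnesses by (OR).

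Now take $k=m-1$ and $S=L\setminus\{\neg x_m\}$. The resulting set $A$ contains both tokens of level $m-1$. By (‡), $[S\cup C_{m-2}\cup\{d\},\{c_{x_m}\}]$ is derivable, and (OR) gives the goal.

(⇐) Suppose first that (ID) is not used. For $\ell$ of level $k$, call $A$ *$\ell$-good* if $d\in A$, $\bar\ell\notin A$, and $A$ is $(k-2)$-full and $(k-1)$-correct. We prove this invariant for derivable $(A,X)$ with $\emptyset\ne A\subseteq U$:

> Every world outside $X$ is a token $c_\ell$ such that $A$ is $\ell$-good.

It holds for $G$, since $U_\ell$ contains no token of level $k-1$. It is preserved by (WO) and (AND), and by (OR) because $\ell$-good sets are closed under union.

For (CT), let the premises be $(A,X)$ and $(A',X')$, with $A'=A\wedge X\neq A$. Every point of $A\setminus A'$ is a token $c_{\ell'}$ such that $A$ is $\ell'$-good. In particular $d\in A'$, and $A$ and $A'$ contain the same literals. A world outside $X'$ is thus a token $c_\ell$, say of level $k$, such that $A'$ is $\ell$-good.

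To see that $A$ is $\ell$-good, it remains to check $V_{k-2}(A\setminus\{\bar{\ell'}\})$ for the tokens $c_{\ell'}\in A\setminus A'$ of level $k-1$. Since $A$ is $\ell'$-good, it is $(k-2)$-correct and omits $\bar{\ell'}$. Since $A$ includes $A'$, it is $(k-2)$-full. Now apply (∗).

The invariant shows that $B$ is $(m-1)$-correct. It is also $(m-1)$-full, so $\Phi$ is true.

It remains to eliminate (ID) when (AND) and (WO) are absent. Let $\mathcal D$ be the set of pairs with input in $U$ that are derivable without (ID). Let $\mathcal D'$ be the set of pairs $(A,C)$ with $C\subseteq A\subseteq U$ such that $(C,Z)\in\mathcal D$ implies $(A,Z)\in\mathcal D$ for all $Z$. The identity pairs within $U$ lie in $\mathcal D'$. We check that $\mathcal D\cup\mathcal D'$ is closed under the rules.

In (CT), whichever set contains the first premise $(A,X)$, we have that $(A\wedge X,Z)\in\mathcal D$ implies $(A,Z)\in\mathcal D$. So the conclusion lies in the same set as the second premise.

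Each of the two sets is closed under (OR). If (OR) has one premise in each, their common output omits the idle worlds. By the invariant, the premise in $\mathcal D$ has empty input, so the conclusion equals the other premise.

The output of the goal contains the idle worlds, so the goal is not in $\mathcal D'$. If it is derivable, it therefore lies in $\mathcal D$. ∎

### 5.2 EXPTIME-Hardness

Kozik (2008) constructed a finite algebra, with finitely many operations, for which it is EXPTIME-complete to decide whether a function given by its table is a composition of these operations. This is a special case of the following problem, which is therefore EXPTIME-hard for a fixed algebra with domain $\Sigma$:

> Given $\Theta\subseteq\Sigma^N$ and $t\in\Sigma^N$, does $t$ lie in the closure $\Theta^*$ of $\Theta$ under coordinatewise application of the operations?

We may assume that there is a single operation $f:\Sigma^r\to\Sigma$. To see this, pad the operations $f_i$ to a common arity and add their indices $i$ as new elements. Let $f(i,\bar a)=f_i(\bar a)$ when $\bar a$ consists of old elements, and let $f$ return its first argument in all other cases. Then add the constant tuples $(i,\dots,i)$ to $\Theta$.

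The reduction stores tuples in outputs. Rule (AND) collects $r$ tuples, and (CT) feeds them back as an input.

**Lemma 13.** If (AND), (OR) and (CT) are present, and (SI) and (WO) are absent, entailment is EXPTIME-hard.

*Proof.* Let $U=\{d\}\cup W_0\cup W_1$. For each *phase* $p\in\{0,1\}$, the set $W_p$ consists of *markers* $g^p_j$, *flags* $h^p_s$ and *entries* $(p,s,j,a)$, where $1\le j\le N$, $1\le s\le r$ and $a\in\Sigma$. Let $O$ be the set of idle worlds. Define

$$
\begin{aligned}
K^p_{s,j,a}&=(O\cup\{d\}\cup W_p)\setminus\big(\{h^p_s\}\cup\{(p,s,j,b):b\ne a\}\big),\\
K^p_s(u)&=\textstyle\bigcap_j K^p_{s,j,u_j}\qquad(u\in\Sigma^N),\\
H^p_j(a_1,\dots,a_r)&=\{d,g^p_j\}\cup\{(p,s,j,a_s):1\le s\le r\}.
\end{aligned}
$$

The set $G$ consists of the pairs $(U,K^p_s(u))$ for all $p,s$ and $u\in\Theta$, together with the *$p$-pairs*

$$
\big(H^p_j(\bar a),\ K^{1-p}_{s,j,f(\bar a)}\cap K^{1-p}_{s,j',b}\big)\qquad\text{for all }p,s,j,j',\bar a,b .
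$$

It has polynomial size, as $\Sigma$ and $r$ are fixed. We show that $t\in\Theta^*$ iff $(U,K^0_1(t))$ is derivable.

(⇒) We derive $(U,K^p_s(u))$ for all $p,s$ and $u\in\Theta^*$, by induction on the generation of $u$. Let $u=f(u^1,\dots,u^r)$, and fix $p$. Rule (AND) gives $(U,X)$ with $X=\bigcap_sK^p_s(u^s)$, and

$$U\cap X=\textstyle\bigcup_jH^p_j(u^1_j,\dots,u^r_j).$$

Fix $s$ and $j$. Applying (AND) to the $p$-pairs with $b=u_{j'}$, for all $j'$, gives $(H^p_j(u^1_j,\dots,u^r_j),K^{1-p}_s(u))$. Rule (OR) over $j$, followed by (CT), gives $(U,K^{1-p}_s(u))$.

(⇐) Call $X$ *safe* if $d\in X$ and, for each $p$ with $X\cap W_p\neq\emptyset$:

- $X$ contains all markers of $W_p$;
- for each $s$ with $h^p_s\notin X$, there is $u\in\Theta^*$ such that $(p,s,j,a)\in X$ implies $a=u_j$.

The sets $U$ and $\{d\}$ are safe, and safe sets are closed under intersection. We show that every derivable $(A,X)$ with $A\subseteq U$ has one of four kinds:

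1. $A=U$ and $X$ is safe.
2. For some $p$, it is obtained from $p$-pairs by (AND) and (OR).
3. $X=A$.
4. $d\in A$ and $X=\{d\}$.

This covers $G$, (BOT) and (ID). In kind 2, we have $\{d\}\subsetneq A\subseteq W_p\cup\{d\}$, and $A$ contains no flag. Moreover, $X$ is disjoint from $W_p$ and includes $O$, $d$ and the markers of $W_{1-p}$. So each of $A$ and $X$ determines $p$. Note also that a pair of any kind with input $U$ has a safe output.

As before, we ignore instances whose conclusion equals a premise.

*(AND).* If the input is $U$, the conclusion has kind 1. Otherwise, two premises of kind 2 give kind 2, and every other combination gives kind 4.

*(OR).* Neither input is $U$. Outputs of kind 2 include $O$, while those of kinds 3 and 4 do not. So either both premises have kind 2 with the same $p$, and so does the conclusion, or one premise has kind 4, and so does the conclusion.

*(CT).* Let the premises be $(A,X)$ and $(A',X')$, with $A'=A\cap X\ne A$. The first premise cannot have kind 3. If it has kind 2 or 4, then $A'=\{d\}$, which forces $X'=\{d\}$. The conclusion then has kind 4.

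If the first premise has kind 1, then $A'$ is safe, and we must show that $X'$ is safe. This is clear if the second premise has kind 3 or 4. Suppose it has kind 2, with phase $p$. Then $A'$ meets $W_p$ and contains no flag. By safety, $A'$ contains all markers of $W_p$, and there are $u^1,\dots,u^r\in\Theta^*$ such that $(p,s,j,a)\in A'$ implies $a=u^s_j$. Put $u=f(u^1,\dots,u^r)\in\Theta^*$.

Suppose $h^{1-p}_s\notin X'$, and fix $j$. Follow the (AND)/(OR) derivation of $(A',X')$ upwards, always choosing a premise whose input contains $g^p_j$ and whose output omits $h^{1-p}_s$. We reach a $p$-pair with indices $j$ and $s$, whose input is contained in $A'$ and whose output includes $X'$. Its input must be $H^p_j(u^1_j,\dots,u^r_j)$, so $X'\subseteq K^{1-p}_{s,j,u_j}$. This holds for every $j$, so $X'$ is safe.

If the goal is derivable, then $K^0_1(t)$ is safe. It omits $h^0_1$ and contains every $(0,1,j,t_j)$. Hence $t\in\Theta^*$. ∎

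### 5.3 The Classification

**Theorem 2 (Trichotomy).** Let $R$ be any subset of (TOP), (BOT), (ID), (SI), (WO), (AND), (OR), (CT). The entailment problem of $R$ is co-NP-complete, PSPACE-complete or EXPTIME-complete, as listed in Table 1.

*Proof.* For the co-NP rows, use (O2), Theorem 1, and Lemmas 5 and 6. For the PSPACE row with (WO), use Lemmas 8 and 12. For the PSPACE row without (WO), use Lemmas 10, 11 and 12. For the EXPTIME row, use Lemmas 10 and 13. ∎

**Remark.** Unless NP = PSPACE, a polynomial reduction to classical unsatisfiability exists for exactly 224 of the rule sets. The other 32 remain hard with logarithmically many variables, when each classical entailment can be checked in polynomial time.

## 6 Applications

We now treat two further forms of transitivity. Observation (O2) holds for both.

- **(ACT)**: from $(A,X)$ and $(A\wedge X,Y)$ infer $(A,X\wedge Y)$.
- **(T)**: from $(A,X)$ and $(X,Y)$ infer $(A,Y)$.

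### 6.1 Aggregative Cumulative Transitivity

Rule (ACT) is the aggregative variant of (CT) studied by Parent and van der Torre (2014).

**Theorem 3.** Let $R$ consist of (SI), (ACT) and any of the other rules of Section 2. Let $R'$ result from replacing (ACT) by (AND) and (CT). Then $\mathcal{SC}_{R'}$ is sound and complete for $R$, provided that (E) receives the extra premise $Y\Rightarrow X$ when neither (WO) nor (CT) is in $R$. Entailment is co-NP-complete.

*Proof.* Rules (SI) and (ACT) yield (AND), and (WO) and (ACT) yield (CT). Conversely, (AND) and (CT) yield (ACT). So $R$ and $R'$ are equivalent if (WO) or (CT) is in $R$.

Otherwise, let $G_Y=\{(A,X)\in G:Y\le X\}$. Every output in an $R$-derivation of $(B,Y)$ is entailed by $Y$. Hence $G\vdash_R(B,Y)$ implies $G_Y\vdash_{R'}(B,Y)$. By Theorem 1, this gives a derivation in the modified calculus.

Conversely, the proof of Lemma 2 uses (CT) only to pass from $(B,X)$ and $(B\wedge X,Y)$ to $(B,Y)$. The extra premise makes this step an instance of (ACT). So the modified calculus is sound, and $G\vdash_R(B,Y)$ iff $G_Y\vdash_{R'}(B,Y)$.

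To certify non-derivability, guess $G'$ with $G_Y\subseteq G'\subseteq G$, a countermodel to $Y\le X$ for each omitted pair $(A,X)$, and a certificate for $G'\nvdash_{R'}(B,Y)$. ∎

### 6.2 Plain Transitivity

Given (SI), rule (CT) yields (T). So $\mathrm{OUT}_2$ with (T) lies between $\mathrm{OUT}_2$ and $\mathrm{OUT}_4$. To analyse it, we combine Bochman's (2004) semantics of pairs of worlds with the modal correspondence between (T) and density; see De Domenico et al. (2022) for correspondences of this kind.

A relation is *dense* if each of its edges $u\to v$ has a *midpoint* $w$, with $u\to w\to v$. Let $E_G$ relate $u$ to $v$ iff $u\in A_i$ implies $v\in X_i$ for all $i$. Let $E_G^*$ be the largest dense subrelation of $E_G$.

**Lemma 14 (Characterization for $\mathrm{OUT}_2^\bot$ with (T)).** Over any finite set of worlds, $(B,Y)$ is derivable from $G$ in $\mathrm{OUT}_2^\bot$ with (T) iff no edge of $E_G^*$ leads from $B$ to $\neg Y$.

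*Proof.* (⇒) The stated property holds for the pairs in $G$ and is preserved by all rules. For (T), use a midpoint.

(⇐) Let $u\to v$ mean that $(\{u\},\neg v)$ is not derivable. By (SI) and (WO), this relation is contained in $E_G$. Let $S_u$ be the set of successors of $u$. By (TOP), (SI) and (AND), the pair $(\{u\},S_u)$ is derivable.

If no $w\in S_u$ has $w\to v$, then (BOT), (WO) and (OR) give $(S_u,\neg v)$, and (T) gives $(\{u\},\neg v)$. So the relation is dense, and it is contained in $E_G^*$. The hypothesis now gives $S_u\subseteq Y$ for all $u\in B$. Rules (WO), (OR) and (BOT) yield $(B,Y)$. ∎

**Theorem 4.** Let $R$ extend $\mathrm{OUT}_1$ by any of (BOT), (ID), (OR), (CT), (ACT), (T). Entailment is EXPTIME-complete if $R$ is $\mathrm{OUT}_2$ or $\mathrm{OUT}_2^\bot$ with (T) added. In all other cases it is co-NP-complete.

*Proof.* By Theorems 1 and 3, we may assume that (T) is present. If (ID), (CT) or (ACT) is present too, then (CT) is derivable. In the case of (ID), pass from $(A,X)$ to $(A,A\wedge X)$ and use (T). We can then replace (T) by (CT) and apply those theorems. So assume that these three rules are absent.

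*(Without (OR))* Move (TOP) and (BOT) into $G$. Let $\Gamma(A)$ be the least set containing $X_i$ whenever $A\le A_i$ or $\bigwedge\Gamma(A)\le A_i$. Every pair $(A,X)$ with $\bigwedge\Gamma(A)\le X$ is derivable. These pairs include $G$ and are closed under the rules; for (T), note that $\bigwedge\Gamma(A)\le X$ implies $\Gamma(X)\subseteq\Gamma(A)$. So they are exactly the derivable pairs, and Lemma 1 applies.

*(Upper bound with (OR))* We compute $E_G^*$ in exponential time by repeatedly deleting edges without a midpoint. With (BOT), Lemma 14 then decides entailment.

Without (BOT), adjoin a new world $\ast$ to all inputs and outputs of $G$ and of the goal, and allow (BOT). Derivations carry over to the new instance. Conversely, by induction, every pair $(A,X)$ derivable in the new instance satisfies one of the following: $A=\emptyset$; or $\ast\in X$ and $(A\setminus\{\ast\},X\setminus\{\ast\})$ is derivable in the old instance. So the two instances are equivalent.

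*(Lower bound)* Since $(\bot,\bot)$ can be put into $G$, we may assume (BOT). Take an alternating polynomial-space machine with binary branching that always halts and accepts an EXPTIME-complete language (Chandra, Kozen and Stockmeyer 1981). Its *moves* are the following triples of configurations:

- $(x,a,a)$, for existential $x$ with a successor $a$;
- $(x,a,b)$, for universal $x$ with successors $a$ and $b$;
- $(x,x,x)$, for accepting $x$.

For a move $\mu$, write $\mu=(x_\mu,a_\mu,b_\mu)$. Let $\mathcal L$ be the largest set of configurations such that each $x\in\mathcal L$ has a move $(x,a,b)$ with $a,b\in\mathcal L$. The machine accepts iff its initial configuration $x_0$ is in $\mathcal L$.

We build a graph with vertices $s_h$, $o_{h,k}$ and $\mu^{h,k}$, where $h\in\mathbb Z_4$, $k\in\mathbb Z_3$ and $\mu$ is a move. Its edges are:

1. $s_h\to\mu^{h,k}$;
2. $\nu^{h,k}\to\mu^{h,k-1}$, if $x_\nu=a_\mu$;
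3. $\nu^{h,k}\to\mu^{h+1,1-k}$;
4. $\nu^{h,k}\to\mu^{h-1,-k}$, if $x_\nu=b_\mu$;
5. $\nu^{h,k}\to s_{h+1}$;
6. $\nu^{h,k}\to o_{h,k}$, and the edges from $o_{h,k}$ to itself, to $s_{h+1}$, and to every $\mu^{h-1,-k}$.

Encode a vertex as a world consisting of one of 28 labels and three configurations, which are fixed for $s_h$ and $o_{h,k}$. Worlds that encode no vertex have no edges. The worlds that do encode vertices are described by a formula of polynomial size.

Between two labels, the edge relation is empty, complete, or an equality of bit strings. So the non-edges form a union of polynomially many products $A\times Z$ of formulae of polynomial size. Let $G$ consist of the corresponding pairs $(A,\neg Z)$. Then $E_G$ is our graph.

Edges of types 4–6 have the midpoint $o_{h,k}$. Comparing labels shows that the midpoints of the other edges are exactly these:

- for $s_h\to\mu^{h,k}$, the vertices $\nu^{h,k+1}$ with $x_\nu=a_\mu$;
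- for a type 2 edge $\nu^{h,k+1}\to\mu^{h,k}$, the vertices $\lambda^{h+1,-k}$ with $x_\lambda=b_\mu$;
- for a type 3 edge $\nu^{h,k+1}\to\lambda^{h+1,-k}$, the vertex $s_{h+1}$.

Call $\mu$ *live* if some edge $s_h\to\mu^{h,k}$ is in $E_G^*$. Following the three items in turn shows that a live $\mu$ has live moves $\nu$ and $\lambda$ with $x_\nu=a_\mu$ and $x_\lambda=b_\mu$. Hence $x_\mu\in\mathcal L$ for every live $\mu$.

Conversely, keep all vertices $s_h$ and $o_{h,k}$, and the copies of those moves $\mu$ with $a_\mu,b_\mu\in\mathcal L$. By the same list, the induced subgraph is dense.

So $x_0\in\mathcal L$ iff $E_G^*$ has an edge from $s_0$ into $Z_0=\{\mu^{0,0}:x_\mu=x_0\}$. By Lemma 14, the pair $(\{s_0\},\neg Z_0)$ is derivable iff the machine rejects. Since EXPTIME is closed under complement, the claim follows. ∎

## 7 Conclusions

We have determined the complexity of entailment for every I/O logic built from the eight standard rules. Co-NP-completeness extends from the original and causal logics to all logics that have (SI) or lack (OR). Reasoning by cases without (SI) is the only source of higher complexity among these rules. With plain transitivity, EXPTIME-completeness already occurs between $\mathrm{OUT}_2$ and $\mathrm{OUT}_4$.

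Some questions are left open. For logics without (SI), we have given decision procedures but no sequent calculi. We have treated (ACT) only in the presence of (SI), and (T) only over $\mathrm{OUT}_1$. Logics with consistency checks or constraints are outside the scope of this paper.
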